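# Energy of a mobile impurity in a Bose–Einstein condensate from weak to strong polaronic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an expansion of the ground state energy of a mobile, repulsive impurity in a dilute Bose–Einstein condensate that is uniform in the polaronic coupling $\alpha$. For $N$ bosons in a box the size of the healing length, it covers all $\alpha\ll N^{1/3}$, which is the whole range in which the gas is dilute on the scale of the impurity. The logarithmic correction is proportional to $\alpha^2\log(N/\alpha^3)$. At strong coupling we also identify the next term, of order $\alpha^2$. It consists of the non-perturbative energy of a scale-free Fröhlich Hamiltonian and one three-body parameter.

## Introduction

An impurity moving through a Bose–Einstein condensate carries a cloud of excitations with it. In cold atomic gases the interaction that binds this Bose polaron can be tuned over a wide range [1, 2]. Much of the interest in the system concerns strong coupling, where the Fröhlich model predicts a polaron smaller than the healing length of the gas [3, 4]. That model keeps only the linear coupling to phonons, however, and it already misses terms in perturbation theory [5]. Its predictions therefore need to be tested against the many-body Hamiltonian.

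Rigorous derivations of the Fröhlich model exist in mean-field limits [6–8]. The closest work to ours is that of Lampart and Triay [9, 10], who treated a dilute gas of density $\rho$ in a box of side $L$ comparable to the healing length $\xi$. They held fixed the coupling

$$\alpha=\rho a^2L,\tag{1}$$

where $a$ is the impurity-boson scattering length. They obtained the excitation spectrum, and an expansion of the ground state energy with a term $\alpha^2\log N$ and a bounded remainder. The logarithm reflects an ultraviolet divergence of the Fröhlich model, observed in [11] and renormalized in [12].

In this paper we remove the restriction to bounded $\alpha$ from the energy expansion. We first show that, at any coupling, the impurity has the same energy as in an infinite *ideal* gas, up to $O(1+\alpha)/L^2$. We then expand this energy in $\rho a^3$, including the constant that accompanies the logarithm. At strong coupling the logarithm is cut off by the polaron size $1/(\rho a^2)$ instead of $\xi$. At fixed $\alpha$, our result also corrects the coefficient of $\log N$ in [9, 10] by a factor $1/2$.

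## The model

We place $N$ bosons of mass $m$ and an impurity of mass $M$ on a torus of side $L$, so that $\rho=N/L^3$. Let $\mu$ be the reduced mass. We use units with $\hbar=2m=1$ and set $\kappa=1/(2M)$ and $\gamma=1+\kappa=1/(2\mu)$. The Hamiltonian is

$$H_N=\kappa P^2+\sum_{j=1}^Np_j^2+\sum_{i<j}V(y_i-y_j)+\sum_{j=1}^NW(x-y_j),\tag{2}$$

and $E_0$ is its ground state energy.

The potentials are non-negative, even, square-integrable and compactly supported. Their zero-energy scattering solutions $f_B,f$ on $\mathbb R^3$ take values in $[0,1]$, tend to one at infinity, and satisfy

$$2\Delta f_B=Vf_B,\quad \int Vf_B=8\pi a_B,\qquad \gamma\Delta f=Wf,\quad\int Wf=\int\big(\gamma|\nabla f|^2+Wf^2\big)=4\pi\gamma a.\tag{3}$$

We vary the scattering lengths with the shapes fixed, $V=a_B^{-2}\tilde V(\cdot/a_B)$ and $W=a^{-2}\tilde W(\cdot/a)$. The healing length is $\xi=(8\pi\rho a_B)^{-1/2}$. The case $V=0$, $\xi=\infty$ is allowed. Constants $C$, and those implicit in $O(\cdot)$ and $\lesssim$, depend only on $\tilde V$, $\tilde W$ and $\kappa$.

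Two effective Hamiltonians will appear. Both describe the impurity and a Bose field $b(y)=\int_ke^{iky}b_k$, where $\int_k=(2\pi)^{-3}\int d^3k$. We write $d\Gamma(\omega)=\int_k\omega(k)b_k^\dagger b_k$. The first retains the full potential $W$:

$$K_\omega=\kappa P^2+d\Gamma(\omega)+\mathcal W,\qquad\mathcal W=\int dy\,W(x-y)\big(\sqrt\rho+b^\dagger(y)\big)\big(\sqrt\rho+b(y)\big).\tag{4}$$

We denote by $e(\rho)$ the infimum of its spectrum on $\mathbb R^3$ for $\omega=k^2$. The second is the Bogoliubov–Fröhlich Hamiltonian with $\xi=\infty$, a cutoff $\Lambda$, and the usual linear counterterm:

$$H_F^\Lambda=\kappa P^2+d\Gamma(k^2)+4\pi\gamma a\sqrt\rho\int_{|k|\le\Lambda}\big(e^{ikx}b_k+\text{h.c.}\big)+8\gamma\rho a^2\Lambda .\tag{5}$$

The infimum of its spectrum is $E_F(\Lambda)$. Apart from $\Lambda$, its only momentum scale is $\rho a^2$.

### Energy asymptotics

Our first result removes the boson-boson interaction and the box from the polaron problem.

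**Theorem 1.** *There is a constant $C$ such that, for $L\le4\xi$, $N\ge C$ and $a\le L/C$,*

$$\big|E_0-4\pi a_B\rho N-e(\rho)\big|\le C\,\frac{1+\alpha}{L^2}.\tag{6}$$

Neither $\alpha$ nor $\rho a^3$ has to be bounded here. Taking $V=0$ and $L\to\infty$ shows that $e(\rho)$ is the energy of the impurity in an ideal gas in the thermodynamic limit.

Our second result is the expansion of $e(\rho)$. With $\nu=m/(m+M)=\kappa/\gamma$, set

$$\beta=\frac{16\pi}{\mu}\Big(\frac{\arcsin\nu}{\nu}-\sqrt{1-\nu^2}\Big)>0.\tag{7}$$

**Theorem 2.** *The limit*

$$e_*=\lim_{\Lambda\to\infty}\Big(\frac{E_F(\Lambda)}{\rho^2a^4}+\beta\log\frac{\Lambda}{\rho a^2}\Big)\tag{8}$$

*exists and depends only on the masses. The three-body parameter $D$ defined in (13) exists as well. As $\rho a^3\to0$,*

$$e(\rho)=\frac{2\pi a\rho}{\mu}+\rho^2a^4\Big(\beta\log(\rho a^3)+e_*-D+O\big((\rho a^3)^{1/15}\big)\Big).\tag{9}$$

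In the setting of [9] one has $L=\xi=1$, so $\rho a^3=(\alpha^3/N)^{1/2}$. For large $N$ and small $\alpha^3/N$ the two theorems give

$$\boxed{\begin{aligned}E_0={}&\frac N{4m}+\frac{2\pi}\mu\sqrt{\alpha N}-\frac\beta2\,\alpha^2\log\frac N{\alpha^3}+(e_*-D)\,\alpha^2\\&+O\Big(1+\alpha+\alpha^2(\alpha^3/N)^{1/30}\Big).\end{aligned}}\tag{10}$$

For $1\ll\alpha\ll N^{1/3}$ the remainder is $o(\alpha^2)$. By (8), the third and fourth terms then equal $E_F(\Lambda_*)+o(\alpha^2)$ with $\Lambda_*=e^{D/\beta}/a$. The Fröhlich model thus gives the energy to this accuracy throughout the dilute strong-coupling regime, with a cutoff fixed by a three-body problem.

At fixed $\alpha$, the coefficient of $\alpha^2\log N$ in (10) is $-\beta/2$, whereas [9, 10] state $-\beta$. Our coefficient of $\log\Lambda$ in (8) agrees with the one calculated in [12]. The value in [9, 10] corresponds to $\Lambda\sim N$, but the impurity interaction is cut off at $1/a\sim N^{1/2}$. Our proofs do not use the results of these papers.

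### The 2+1–body problem

The constants $\beta$ and $D$ come from two bosons that interact only with the impurity. Take $a=1$. In coordinates relative to the impurity, the Hamiltonian is

$$h_W=\kappa(p_1+p_2)^2+p_1^2+p_2^2+W(r_1)+W(r_2).$$

It maps $f(r_1)f(r_2)$ to the function with Fourier transform $2\kappa\,g(k)\cdot g(l)$, where $g(k)=-k\,\widehat{Wf}(k)/(\gamma k^2)$. With an infrared cutoff $s$, define

$$S(s)=2\langle F_s,h_W^{-1}F_s\rangle,\qquad F_s(k,l)=\kappa\,g(k)\cdot g(l)\,\mathbf 1(\max(|k|,|l|)>s).\tag{11}$$

At small momenta $g(k)\approx-4\pi k/k^2$. For exactly this form factor, and without $W$ in the denominator, the shell $s<\max(|k|,|l|)\le s'$ contributes

$$\begin{aligned}64\kappa^2\iint_{\rm shell} dk\,dl\int_{-1}^1\frac{t^2\,dt}{\gamma(k^2+l^2)+2\kappa klt}&=\frac{64\kappa^2}{\gamma}\log\frac{s'}s\int_{-1}^1\frac{t^2\arccos(\nu t)}{\sqrt{1-\nu^2t^2}}\,dt\\&=\beta\log\frac{s'}s .\end{aligned}\tag{12}$$

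Here $k,l$ are the moduli. We used polar coordinates in the $(k,l)$-plane, and then $\arccos z+\arccos(-z)=\pi$. The three-body parameter is the finite part

$$D=\lim_{s\to0}\big(S(s)+\beta\log s\big).\tag{13}$$

It depends on $\tilde W$ and the masses, and plays a role analogous to the scattering hypervolume [13].

## Reduction to the ideal gas

In this section we prove Theorem 1. We rescale to $L=1$, so that $\rho=N$, $\rho\|W\|_1^2\lesssim\alpha$ and $\|V\|_1\lesssim1/N$. We may assume that both potentials are supported in $|y|\le1/8$.

### Changing the dispersion and the volume

We consider (4) on $\mathbb R^3$ and on the unit torus, where $\int_k$ means the sum over all of $2\pi\mathbb Z^3$. The ground state energies are $e_\infty(\omega)$ and $e_{\mathbb T}(\omega)$. Throughout, $\omega$ is non-negative and $\omega-k^2$ is bounded. Testing with the vacuum shows that both energies lie in $[0,\rho\|W\|_1]$.

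**Lemma 1.** *(i) For $0<\omega\le\omega'$, on either space,*

$$0\le e_\bullet(\omega')-e_\bullet(\omega)\le\rho\|W\|_1^2\int_k\Big(\frac1\omega-\frac1{\omega'}\Big).\tag{14}$$

*(ii) For $\lambda\ge0$ we have $e_\infty(k^2+\lambda)\le e_{\mathbb T}(k^2+\lambda+C)+C$, and likewise with the two spaces exchanged.*

*Proof.* We use localization in Fock space [14]. A contraction $t$ between one-particle spaces defines an isometry $u\mapsto tu\oplus(1-t^*t)^{1/2}u$. Apply its second quantization to a normalized state $\psi$ and trace out the second Fock space. In the resulting mixed state, normal ordered expectations are those of $\psi$ with $b(u)$ replaced by $b(t^*u)$. The expectation of $P^2$ is unchanged.

(i) Let $I$ be the integral in (14) and $z=I\|W\|_1$. The claim is trivial unless $0<z<1$. Choose $t=\omega/\omega'$. Then $d\Gamma(\omega')$ is replaced by $d\Gamma(t\omega)$, and $b(y)$ by $b(y)-r(y)$, where $r(y)=\int_ke^{iky}(1-t)b_k$. The Cauchy–Schwarz inequality gives

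$$r^\dagger(y)r(y)\le I\,d\Gamma((1-t)\omega).$$

Using $\|u-u'\|^2\le\|u\|^2/(1-z)+\|u'\|^2/z$ in the potential term, we obtain

$$e_\bullet(\omega')\le\Big\langle\kappa P^2+d\Gamma(t\omega)+\frac{\mathcal W}{1-z}+d\Gamma((1-t)\omega)\Big\rangle_\psi\le\frac{\langle K_\omega\rangle_\psi}{1-z}.$$

Hence $e_\bullet(\omega')-e_\bullet(\omega)\le z\,e_\bullet(\omega')\le z\rho\|W\|_1$.

(ii) By the IMS formula and translation invariance, we can confine the impurity to $|x|\le1/8$ at an energy cost $C$. Let $t$ be multiplication by a smooth function $0\le\chi\le1$ that equals one on $|y|\le1/4$ and is supported in $|y|\le1/3$. This is a contraction from either space to the other. It leaves $\langle\mathcal W\rangle$ unchanged, and $\chi(p^2+\lambda)\chi\le p^2+\lambda+C$. ∎

The quantity $\int_k(1/\omega-1/(k^2+C))$ is finite for $\omega=k^2$ on $\mathbb R^3$, and for $\omega\ge1/2$ on the torus. Combining (i) and (ii) in both directions therefore gives

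$$e_{\mathbb T}(\omega)=e(\rho)+O(1+\alpha)\qquad\text{if }\omega\ge\tfrac12\text{ and }|\omega-k^2|\le33.\tag{15}$$

For the upper bound on $E_0$, we also need to know that two bosons of the polaron cloud are rarely close together. Write $\mathcal N_b=d\Gamma(1)$.

**Lemma 2.** *Let $\psi$ be a normalized ground state of $K=K_{k^2+1}$ on the torus. For every even, square-integrable $U\ge0$,*

$$\langle\mathcal N_b\rangle_\psi\lesssim\alpha,\qquad\iint U(y-y')\,\|b(y)b(y')\psi\|^2\lesssim N\alpha\|U\|_1.\tag{16}$$

*Proof.* A ground state exists because $K$ has compact resolvent. By (14),

$$\tfrac12\langle\mathcal N_b\rangle\le e_{\mathbb T}(k^2+1)-e_{\mathbb T}(k^2+\tfrac12)\lesssim\alpha .$$

On the $n$-boson sector, the number-conserving part of $K$ is at least $n$. For fixed $N$ and $a$, the other terms are bounded by a multiple of $\sqrt{n+1}$. Iterating the eigenvalue equation shows that the components of $\psi$ decay in $H^1$ faster than any power of $n$, which justifies the following calculation.

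Set $\psi_y=b(y)\psi$, $\psi_{yy'}=b(y)b(y')\psi$ and $W_y=W(x-y)$. Commuting two annihilation operators through the equation $K\psi=E\psi$ yields

$$(K-E-\Delta_y-\Delta_{y'}+2+W_y+W_{y'})\psi_{yy'}=-\sqrt N\,(W_y\psi_{y'}+W_{y'}\psi_y).$$

Let $G=(2-\Delta)^{-1}U\ge0$. Take the real part of the scalar product with $G(y-y')\psi_{yy'}$, integrate by parts in $y,y'$, and drop $K-E\ge0$ and the squared gradients. Since

$$\langle\psi_{yy'},W_y\psi_{yy'}\rangle+\sqrt N\,\mathrm{Re}\langle\psi_{yy'},W_y\psi_{y'}\rangle\ge-\tfrac N4\langle\psi_{y'},W_y\psi_{y'}\rangle,$$

we find

$$\iint(2G-\Delta G)(y-y')\,\|\psi_{yy'}\|^2\le\tfrac N2\|G*W\|_\infty\langle\mathcal N_b\rangle .$$

Finally, $\|G*W\|_\infty\le\|U\|_1\|(2-\Delta)^{-1}W\|_\infty$. The last norm is at most $C\sup_y\int W(y')|y-y'|^{-1}dy'$, which is independent of $a$ by scaling. ∎

### Approximate diagonalization

*Excitation representation.* Following [15], we identify the $N$-boson space with the sectors $\mathcal N\le N$ of the Fock space of modes $c_k$, $k\ne0$, where $\mathcal N=\sum c_k^\dagger c_k$. Put $c(y)=\sum_{k\neq0}e^{iky}c_k$ and $s_j=(N-j-\mathcal N)_+^{1/2}$. Removing one or two bosons from a state $\psi$ gives the vectors

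$$X_y=(s_0+c(y))\psi,\qquad Y_{yy'}=\big[s_0s_1+s_1(c(y)+c(y'))+c(y)c(y')\big]\psi .$$

The expectation of $H_N$ is therefore

$$\mathcal E(\psi)=\Big\langle\kappa P^2+\sum_{k\neq0} k^2c_k^\dagger c_k\Big\rangle+\frac12\iint V(y-y')\|Y_{yy'}\|^2+\mathcal E_W,\qquad\mathcal E_W=\int\langle X_y,W_yX_y\rangle\,dy.\tag{17}$$

These formulas define $\mathcal E$ on the whole Fock space. Truncating $\psi$ to $\mathcal N\le N$ projects $X$ onto $\mathcal N\le N-1$ and $Y$ onto $\mathcal N\le N-2$. Truncation thus cannot increase $\mathcal E$.

*Completing the square.* We treat $V$ by the method of [16], which builds on [17]. Let $w=1-f_B$, $\sigma_k=N\widehat{Vf_B}(k)$ and $\sigma=\sigma_0$. Then $|\sigma_k|\le\sigma=\xi^{-2}\le16$. For normalized $\psi$, set

$$\mathcal R=\frac12\iint V(y-y')\,\|Y_{yy'}-Nf_B(y-y')\psi\|^2\ge0.$$

Since $\int c(y)\,dy=0$, the $V$-term in (17) equals

$$\mathcal R+\sigma\langle s_0s_1\rangle+\mathrm{Re}\sum_{k\ne0}\sigma_k\langle c_kc_{-k}\rangle-\frac{N^2}2\int Vf_B^2 .$$

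Write $s_0s_1=N-\mathcal N+\delta$, where $-1\le\delta\le\mathcal N$. The boson part of (17) becomes

$$4\pi a_BN^2+\frac{N^2}2\int Vf_Bw+\sum_{k\ne0}\Big\langle(k^2-\sigma)c_k^\dagger c_k+\frac{\sigma_k}2(c_kc_{-k}+\text{h.c.})\Big\rangle+\mathcal R+\sigma\langle\delta\rangle .$$

*Bogoliubov transformation.* Because $k^2\ge4\pi^2>2\sigma+7$, the quadratic operator is diagonalized by $c_k=\cosh\theta_k\,b_k+\sinh\theta_k\,b^\dagger_{-k}$, with

$$\sinh2\theta_k=-\frac{\sigma_k}{\eta_k},\qquad\eta_k=\sqrt{(k^2-\sigma)^2-\sigma_k^2}\in[k^2-32,\,k^2].$$

It equals $\sum\eta_kb_k^\dagger b_k$ plus the constant $\frac12\sum(\eta_k-k^2+\sigma)=-\sum\sigma_k^2/(4k^2)+O(1)$.

Near the origin, the Green function of the torus is $1/(4\pi|y|)+O(1)$. By (3), it follows that for $y\in\operatorname{supp}V$

$$\sum_{k\ne0}\frac{\sigma_k}{2k^2}e^{iky}=Nw(y)+O(1).\tag{18}$$

Integrating (18) against $NVf_B/2$ shows that the constant cancels $\frac{N^2}2\int Vf_Bw$ up to $O(1)$. We arrive at

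$$\mathcal E(\psi)=4\pi a_BN^2+\Big\langle\kappa P^2+\sum_{k\neq0}\eta_kb_k^\dagger b_k\Big\rangle+\mathcal E_W+\mathcal R+\sigma\langle\delta\rangle+O(1).\tag{19}$$

We now adjoin an auxiliary mode $b_0$, on which $\mathcal E$ does not act, so that $b(y)$ is a full field on the torus. Since $\theta_k=O(k^{-2})$, the difference $c(y)-b(y)$ consists of a creation and an annihilation operator whose kernels have bounded $L^2$-norm. Moreover, $|s_0-\sqrt N|^2\le\mathcal N\lesssim\mathcal N_b+1$. The triangle inequality gives

$$\big|\mathcal E_W^{1/2}-\langle\mathcal W\rangle^{1/2}\big|^2\lesssim a\langle\mathcal N_b+1\rangle .$$

If $a$ is small and either $\mathcal E_W$ or $\langle\mathcal W\rangle$ is at most $N\|W\|_1$, this implies

$$|\mathcal E_W-\langle\mathcal W\rangle|\le C\sqrt{\alpha\langle\mathcal N_b+1\rangle}+Ca\langle\mathcal N_b+1\rangle\le\langle\mathcal N_b+1\rangle+C\alpha.\tag{20}$$

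*Lower bound.* Let $\psi$ be the ground state of $H_N$, with the mode $b_0$ empty. Let $E_B$ be the ground state energy of the bosons alone. A product trial state gives $E_0\le E_B+N\|W\|_1$, and hence $\mathcal E_W\le N\|W\|_1$. From (19) and (20),

$$E_0\ge4\pi a_BN^2+e_{\mathbb T}(\omega)-C(1+\alpha),$$

where $\omega(0)=1$ and $\omega(k)=k^2-33$ otherwise. Equation (15) now gives the lower bound in (6).

*Upper bound.* Let $\psi$ be the state of Lemma 2, which satisfies $\langle\mathcal W\rangle\le N\|W\|_1$. To bound $\mathcal R$, we write

$$Y_{yy'}-Nf_B\psi=(s_0s_1-N)\psi+s_1(c(y)+c(y'))\psi+\big(c(y)c(y')+Nw(y-y')\big)\psi .$$

We have $(s_0s_1-N)^2\le N(\mathcal N+1)$ and $s_1^2\le N$. The first two terms therefore contribute at most $CN\|V\|_1\langle\mathcal N+1\rangle\lesssim1+\alpha$.

In the third term, we normal order with respect to $b$. The contraction is $\frac12\sum\sinh(2\theta_k)e^{ik(y-y')}$. By (18), it cancels $Nw$ up to $O(1)$ on the support of $V$. Apart from $b(y)b(y')$, every normal ordered term has at least one factor with a kernel of bounded $L^2$-norm. The contribution of the third term is thus at most

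$$C\iint V(y-y')\|b(y)b(y')\psi\|^2+C\|V\|_1\langle(\mathcal N_b+1)^2\rangle\lesssim1+\alpha,$$

where we used (16) with $U=V$ and $U=1$. Equations (19), (20) and (15) give

$$\mathcal E(\psi)\le4\pi a_BN^2+e(\rho)+C(1+\alpha)\lesssim N .$$

Finally, truncate $\psi$ to $\mathcal N\le N$ and trace out $b_0$. The lost weight is at most $\langle\mathcal N\rangle/N\lesssim(1+\alpha)/N=1/N+a^2$, which is small. Normalizing the resulting mixed state changes its energy by $O(1+\alpha)$. This proves Theorem 1. ∎

## Derivation of the Fröhlich Hamiltonian

It remains to prove Theorem 2. We work on $\mathbb R^3$ and choose the unit of length so that $\rho a^2=1$. The scattering length then equals the small parameter $\varepsilon=\rho a^3$. We will reduce both $K_{k^2}$ and a Fröhlich Hamiltonian with a high cutoff to one with a lower cutoff.

### Elimination of large momenta

*Weyl transformation.* The Lee–Low–Pines transformation [18] sets $x=0$ in the interactions and replaces $P$ by $\Pi=P-d\Gamma(k)$. Write $T=d\Gamma(k^2)$ and $\Phi(v)=b(v)+b^\dagger(v)$. Subscripts such as $v_{\le R}$ indicate restrictions of $|k|$.

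For a real, even form factor $v$ and a large number $R$, define

$$g(k)=-\frac{k\,v(k)}{\gamma k^2},\qquad A=b(g_{>R}).$$

The Gross transformation [19], $b_k\mapsto b_k-v_{>R}(k)/(\gamma k^2)$, maps $\Pi$ to $\Pi-A-A^\dagger$. After normal ordering, it maps $\kappa\Pi^2+T$ to

$$\kappa\Pi^2+T+J-\Phi(v_{>R})+\gamma^{-1}\big\|v_{>R}/|k|\big\|^2,$$

where

$$J=\kappa\,(A\cdot A+A^\dagger\cdot A^\dagger+2A^\dagger\cdot A-2A^\dagger\cdot\Pi-2\Pi\cdot A).$$

For a one-particle operator $Z\ge0$, we therefore consider

$$H[v,Z]=H_0+J+\Phi(v_{\le R})+\gamma^{-1}\big\|v_{\le R}/|k|\big\|^2,\qquad H_0=\kappa\Pi^2+T+d\Gamma(Z).\tag{21}$$

In particular, $H_F^\Lambda$ is unitarily equivalent to $H[4\pi\gamma\mathbf 1_{\le\Lambda},0]$.

**Lemma 3.** *Let $R$ be large, $\Lambda=R^4$ and $1\le\ell\le R$. Suppose that $|v|\le C$, that $\|v/|k|\|^2\le Ce^\ell$, and that $v=4\pi\gamma$ on $|k|\le\Lambda$. Suppose that $0\le Z\le Ck^2$ and that $Z$ acts only among the modes $|k|>\Lambda$. Then*

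$$\inf H[v,Z]=E_F(\Lambda)-\Sigma+O(\ell R^{-1/2}),\qquad\Sigma=2\langle F_\Lambda,h_Z^{-1}F_\Lambda\rangle\lesssim\ell .\tag{22}$$

*Here $F_\Lambda$ is defined as in (11) with the present $g$, and $h_Z$ is $h_W$ with $W$ replaced by $Z$.*

*Proof.* We abbreviate $H=H[v,Z]$.

*A priori bounds.* The hypotheses give

$$\|g_{\le s}\|^2\lesssim\min(s,e^\ell),\qquad\|b(g_{>s})\psi\|\le\big\|g_{>s}/|k|\big\|\,\|T^{1/2}\psi\|\lesssim s^{-1/2}\|T^{1/2}\psi\|.\tag{23}$$

They also imply $\int_{|k|>1}|g(k)|^2k^{-2}\|g_{\le|k|}\|^2\lesssim\ell$. Since $h_Z\ge k^2+l^2$, this shows that $\Sigma\lesssim\ell$.

For $s\ge R$, let $B_s$ be the part of $\kappa A\cdot A$ in which the larger of the two momenta exceeds $s$. Ordering the momenta by size, we have

$$\langle\phi,B_s\psi\rangle=2\kappa\int_{|k|>s}g(k)\cdot\langle A^\dagger_{\le|k|}\phi,\,b_k\psi\rangle .$$

We apply the Cauchy–Schwarz inequality with weight $k^2$, and use $\|A_{\le|k|}^\dagger\phi\|^2\lesssim R^{-1}\|T^{1/2}\phi\|^2+\|g_{\le|k|}\|^2\|\phi\|^2$. This gives

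$$|\langle\phi,B_s\psi\rangle|\lesssim\Big((Rs)^{-1/2}\|T^{1/2}\phi\|+\sqrt\ell\,\|\phi\|\Big)\|T^{1/2}\psi\|.\tag{24}$$

Combining (23), the case $s=R$ of (24), and $\|v_{\le R}/|k|\|^2\lesssim R$, we obtain

$$|\langle\psi,(H-H_0)\psi\rangle|\lesssim R^{-1/2}\|H_0^{1/2}\psi\|^2+R^{1/2}\|H_0^{1/2}\psi\|\|\psi\|+R\|\psi\|^2.\tag{25}$$

Hence $|\inf H|\lesssim R$, and normalized states with energy at most $\inf H+1$ satisfy $\langle H_0\rangle\lesssim R$.

Let $\mathcal P$ project onto the states with no boson of momentum above $\Lambda$, and let $\mathcal Q=1-\mathcal P$. Both commute with $H_0$. The restriction of $H$ to $\operatorname{ran}\mathcal P$ is equivalent to $H_F^\Lambda$ with its decoupled modes empty. Its infimum is therefore $E_F(\Lambda)$, and it obeys the same a priori bounds. On $\operatorname{ran}\mathcal Q$ we have $H_0\ge\Lambda^2$, so (25) yields, in the sense of forms,

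$$\mathcal QH\mathcal Q=\big(1+O(R^{-1/2})\big)H_0\mathcal Q.\tag{26}$$

*The off-diagonal block.* Let $\phi\in\operatorname{ran}\mathcal P$ with $\|\phi\|\le1$ and $\|H_0^{1/2}\phi\|^2\lesssim R$. We claim that

$$\|H_0^{-1/2}\mathcal QH\phi\|=\sqrt\Sigma\,\|\phi\|+O(R^{-1}).\tag{27}$$

From (21),

$$\mathcal QH\phi=B_\Lambda^\dagger\phi+2\kappa A^\dagger_{>\Lambda}\cdot(A_{\le\Lambda}-\Pi)\phi .$$

We make three simplifications, and measure their cost in the norm $\|H_0^{-1/2}\cdot\|$.

1. We drop the second term. By (23) and duality, this costs $O(\Lambda^{-1/2}R^{1/2})=O(R^{-3/2})$.
2. With $\lambda=R^2$, we replace $\phi$ by $\phi'=\mathbf 1(H_0\le\lambda^2)\phi$. Since $\|\phi-\phi'\|\lesssim R^{-3/2}$, (24) shows that this costs $O(R^{-1})$. It changes $\sqrt\Sigma\|\phi\|$ by at most the same order.
3. We drop the part $2\kappa A^\dagger_{>\Lambda}\cdot A^\dagger_{\le\lambda}$ of $B_\Lambda^\dagger$. This costs $C\Lambda^{-1/2}\|A^\dagger_{\le\lambda}\phi'\|\lesssim(\lambda/\Lambda)^{1/2}=R^{-1}$.

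The state $\phi'$ contains no momentum above $\lambda$, while both of the created bosons now have momenta above $\lambda$. If we factor the Fock space at $|k|=\lambda$, the remaining vector is $\phi'\otimes\sqrt2F'$, with $F'=F_\Lambda\mathbf 1(\min(|k|,|l|)>\lambda)$. On it, $H_0$ acts as

$$\kappa(\Pi'-k-l)^2+T'+k^2+l^2+Z_1+Z_2 .$$

Here $\Pi'$ and $T'$ are multiplication operators on the first factor, with $\kappa\Pi'^2+T'\le\lambda^2$ on the support of $\phi'$.

The pairs with $\min(|k|,|l|)>\lambda$ and $\max(|k|,|l|)>\Lambda$ form an invariant subspace. There this operator differs from $h_Z$ by at most $C(\lambda/\Lambda)(k^2+l^2)\le CR^{-2}h_Z$. Consequently,

$$\|H_0^{-1/2}(\phi'\otimes\sqrt2F')\|^2=2\langle F',h_Z^{-1}F'\rangle\,\|\phi'\|^2\,\big(1+O(R^{-2})\big).$$

By (23), $\|h_Z^{-1/2}(F_\Lambda-F')\|^2\lesssim\lambda/\Lambda=R^{-2}$. This proves (27).

*Schur complement.* For a normalized approximate minimizer $\psi$ of $H$, put $\phi=\mathcal P\psi$. Then $\|\phi\|^2=1-O(R/\Lambda^2)$. Completing the square in $\mathcal Q\psi$ with (26) gives

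$$\langle\psi,H\psi\rangle\ge E_F(\Lambda)\|\phi\|^2-(1+CR^{-1/2})\|H_0^{-1/2}\mathcal QH\phi\|^2 .$$

By (27), this is the lower bound in (22).

For the upper bound, let $\phi$ be a normalized approximate minimizer in $\operatorname{ran}\mathcal P$, and take $\psi=\phi-H_0^{-1}\mathcal QH\phi$. By (26) and (27), $\|\psi\|^2=1+O(\ell/\Lambda^2)$ and $\langle\psi,H\psi\rangle=\langle\phi,H\phi\rangle-\Sigma+O(\ell R^{-1/2})$. ∎

### Renormalization of the energy

*The Fröhlich constant.* Let $\Lambda\le\Lambda'\le\Lambda^2$. Apply Lemma 3 with $v=4\pi\gamma\mathbf 1_{\le\Lambda'}$, $Z=0$ and $\ell=2\log\Lambda$. By (12), $\Sigma=\beta\log(\Lambda'/\Lambda)$ exactly. Thus

$$\big|E_F(\Lambda')+\beta\log\Lambda'-E_F(\Lambda)-\beta\log\Lambda\big|\lesssim\Lambda^{-1/8}\log\Lambda .$$

These errors are summable along the sequence $\Lambda,\Lambda^2,\Lambda^4,\dots$. The limit (8) therefore exists, and

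$$E_F(\Lambda)=e_*-\beta\log\Lambda+O(\Lambda^{-1/8}\log\Lambda).\tag{28}$$

*The full potential.* Now let $v_W=\sqrt\rho\,\widehat{Wf}$. By (3),

$$|v_W|\le v_W(0)=4\pi\gamma,\qquad|v_W(k)-v_W(0)|\lesssim\varepsilon|k|,\qquad\big\|v_W/|k|\big\|^2=\gamma^2\rho\|\nabla f\|^2\lesssim\varepsilon^{-1}.$$

Choose any $s\in[\varepsilon^{3/7},2\varepsilon^{3/7}]$, and set $\Lambda=R^4=s/\varepsilon$ and $\ell=\log(1/\varepsilon)$. Then $R$ is of order $\varepsilon^{-1/7}$.

Let $\varphi$ be the part of $f-1$ with momenta $|k|\le R$, so that $\|\varphi\|_\infty\lesssim\varepsilon R$. The Gross transformation with $v=v_W$ shifts $b(y)$ by $\sqrt\rho\,(f-1-\varphi)$. It maps $\mathcal W$ to

$$d\Gamma(W)+\Phi\big(\sqrt\rho\,W(f-\varphi)\big)+\rho\int W(f-\varphi)^2 .$$

Using (3) and $\rho\int Wf\varphi=-\gamma^{-1}\|(v_W)_{\le R}/|k|\|^2$, we find that $K_{k^2}$ is unitarily equivalent to

$$4\pi\gamma a\rho+H[v_W,W]-\Phi(\sqrt\rho\,W\varphi)+\rho\int W\varphi^2.\tag{29}$$

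Three changes bring (29) into the form required by Lemma 3. Each is bounded, as a form, by $C\sqrt s\,(H_0+R)$.

1. We drop the last two terms. This uses the Cauchy–Schwarz inequality, the estimate $\rho\int W\varphi^2\lesssim\varepsilon R^2\le s$, and the Sobolev bound $W\lesssim k^2$.
2. We replace $W$ by $Z=\mathbf 1_{>\Lambda}W\mathbf 1_{>\Lambda}$. The squared Hilbert–Schmidt norm of $W^{1/2}\mathbf 1_{\le\Lambda}|k|^{-1}$ is $O(\varepsilon\Lambda)=O(s)$. Together with $W\lesssim k^2$, this gives $\pm(W-Z)\lesssim\sqrt s\,k^2$.
3. We replace $v_W$ by $4\pi\gamma$ on $|k|\le\Lambda$. This changes $v_W$ by $O(s)$. The estimates leading to (25) are linear in each form factor, so they bound the change of $H$ by $Cs\,(H_0+R)$.

By (25), these changes shift the infimum by $O(\sqrt s\,R)=O(\varepsilon^{1/14})$.

The second change also gives $h_Z=(1+O(\sqrt s))h_W$. By (23), the third alters $h_W^{-1/2}F_\Lambda$ by $O(s)$ in norm. Rescaling to $a=1$, we conclude that $\Sigma=S(s)+O(\ell\sqrt s)$. Lemma 3 and (28) now yield

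$$e(\rho)-4\pi\gamma a\rho=\beta\log\varepsilon+e_*-\big(S(s)+\beta\log s\big)+O\big(\varepsilon^{1/14}|\log\varepsilon|\big).\tag{30}$$

The left side does not depend on the choice of $s$. Hence $S(s)+\beta\log s$ varies by $O(s_0^{1/6}|\log s_0|)$ on $[s_0,2s_0]$, for every small $s_0$. Summing over dyadic intervals shows that the limit (13) exists and is approached at the same rate. Inserting this into (30) and restoring the energy unit $\rho^2a^4$ proves Theorem 2. ∎

## Conclusion

We have determined the ground state energy of the Bose polaron in the Gross–Pitaevskii regime for all couplings $\alpha\ll N^{1/3}$, with an error $o(\alpha^2)$ when $\alpha\to\infty$. At this accuracy, the boson-boson interaction does not affect the impurity. The shape of the impurity potential enters through the single parameter $D$, and the remaining many-body problem is a Fröhlich Hamiltonian that depends only on the masses. Beyond this range of couplings, Theorem 1 still reduces the problem to the ideal gas.

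The constant $e_*$ is characterized by (8), but we have no closed formula for it. The condition $L\le4\xi$ includes the setting of [9], whereas [10] allows any fixed ratio $L/\xi$ at bounded coupling. We have not addressed the excitation spectrum for $\alpha\to\infty$.
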